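\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[An Elementary Proof of Polygonal Monotonicity]{A Monotone Remainder for Mixed Torsion and an Elementary Proof of Monotonicity along Regular Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(P_N\) be the regular \(N\)-gon of area \(\pi\). Gui, Hu, Li and Zhang showed that its Dirichlet torsional rigidity satisfies
\[
T^D(P_{N+1})>T^D(P_N),\qquad N\ge3.
\]
We give a short proof that treats all \(N\) at once. After a quadratic polynomial is subtracted from the trial functions on the fundamental right triangle, the remaining variational problem is visibly monotone in the angle. One integration by parts bounds its value, and the theorem follows by differentiating \(\theta\cot\theta\) and \(\theta\tan\theta\).

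The argument gives an explicit lower bound of order \(N^{-5}\) for the gap. It also proves the same authors' monotonicity theorem for mixed torsion on right triangles of fixed area.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a monotonicity property that arose from the P\'olya--Szeg\H{o} conjecture on the torsion of polygons. The Dirichlet torsional rigidity of a bounded Lipschitz domain \(\Omega\subset\mathbb R^2\) is
\begin{equation}\label{eq:TD}
T^D(\Omega)=\int_\Omega u
=\max_{w\in H^1_0(\Omega)}\int_\Omega\bigl(2w-|\nabla w|^2\bigr),
\end{equation}
where \(u\in H_0^1(\Omega)\) solves \(-\Delta u=1\). P\'olya and Szeg\H{o} \cite{PS} conjectured that the regular polygon \(P_N\) has the largest rigidity among \(N\)-gons of area \(\pi\). This suggests that \(T^D(P_N)\) should increase with \(N\).

That it does so strictly was first proved by Gui--Hu--Li--Zhang \cite[Theorem~1.5]{GHLZ}, after the corresponding result of Dahne--G\'omez-Serrano--Pech-Alberich for the first Dirichlet eigenvalue \cite{DGP}. The proof in \cite{GHLZ} estimates a Schwarz--Christoffel series for \(N\ge5\) and compares \(P_3,P_4,P_5\) by separate calculations. Gui--Hu--Li \cite[Corollary~1.4]{GHL} then found a much shorter proof. They establish an angular concavity theorem for mixed torsion on right triangles by means of a Galerkin or spectral representation, two moment bounds and a two-variable kernel inequality. They deduce an inequality for tangential polygons and apply it to a degenerating \((N+1)\)-gon. Gui--Hu--Li--Yang \cite{GHLY} extended that method to Robin torsion. Bogosel--Bucur--Fragal\`a \cite{BBF1} proved by a variational argument that a rescaled mixed rigidity has negative second derivative in the angle, which also implies the monotonicity. Most recently, Bogosel--Bucur--Fragal\`a \cite{BBF2} and Wang \cite{Wang} have presented proofs of the full conjecture.

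Our purpose is to show that the monotonicity needs much less than angular concavity. None of the results just mentioned is used below.

As in \cite{GHLZ}, and earlier in Nitsch's work on the eigenvalue \cite{Nitsch}, we pass to a mixed problem on a right triangle. For \(q>0\), consider the cell
\[
\Omega_q=\{(x,y):0<x<q,\ 0<y<1-x/q\}.
\]
Let \(u_q\) be the weak solution of \(-\Delta u_q=1\) that vanishes on the side \(x=0\) and has zero normal derivative on the other two sides. Its rigidity and the area-normalized rigidity are
\begin{equation}\label{eq:Tmixed}
T(\Omega_q)=\int_{\Omega_q}u_q
=\max_{\substack{w\in H^1(\Omega_q)\\ w=0\text{ on }\{x=0\}}}
\int_{\Omega_q}\bigl(2w-|\nabla w|^2\bigr),
\qquad
F(q)=\frac{T(\Omega_q)}{q^2}.
\end{equation}
Cutting \(P_N\) along its axes of symmetry gives
\begin{equation}\label{eq:cell}
T^D(P_N)=2\pi\alpha\,F(\cot\alpha),\qquad \alpha=\frac\pi N;
\end{equation}
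the short proof is recalled in Section~\ref{sec:polygons}.

There are two monotonicity theorems for torsional rigidity in \cite{GHLZ}. The first, \cite[Theorem~1.1]{GHLZ}, concerns the cell alone. We obtain it with a uniform lower bound on the derivative.

\begin{theorem}[Growth of the normalized cell rigidity]\label{thm:cell}
The function \(F\) is differentiable on \((0,\infty)\), and
\[
F'(q)=\frac1{q^3}\int_{\Omega_q}\bigl((u_q)_x^2-(u_q)_y^2\bigr)\ge\frac1{24}.
\]
In particular, \(F\) is strictly increasing.
\end{theorem}

The original proof uses Pohozaev identities and the maximum principle for the derivatives of \(u_q\). Here the sign comes from the following proposition, which is the only estimate on the cell that we need.

\begin{proposition}[A monotone remainder]\label{prop:remainder}
For \(0<\alpha<\pi/2\), define \(G(\alpha)\) by
\begin{equation}\label{eq:G-def}
16\,F(\cot\alpha)=\cot\alpha+G(\alpha)\tan\alpha .
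\end{equation}
Then \(G\) is nonincreasing, and
\begin{equation}\label{eq:G-bound}
G(\alpha)\le\frac{\cos^2\alpha}{3}.
\end{equation}
\end{proposition}

To compare two angles, we may therefore freeze \(G\) at the larger one, and only an elementary function is left to examine. In view of \eqref{eq:cell}, this gives the main theorem.

\begin{theorem}[Monotonicity along regular polygons]\label{thm:polygon}
For all integers \(N\ge3\),
\begin{equation}\label{eq:gap}
T^D(P_{N+1})-T^D(P_N)
\ge\frac{\pi}{24}\int_{\pi/(N+1)}^{\pi/N}(\theta-\sin\theta\cos\theta)\,d\theta>0 .
\end{equation}
\end{theorem}

The proof of Theorem~\ref{thm:polygon} uses the variational principle, the divergence theorem and one-variable calculus. It never differentiates the rigidity with respect to the shape, and it involves no series, spectral decomposition, approximation or special values of \(N\). As \(N\to\infty\), the lower bound in \eqref{eq:gap} is asymptotic to \(\pi^5/(36N^5)\), while that of \cite[Corollary~1.4]{GHL} is asymptotic to \(\pi^5/(18N^6)\). The true gap has order \(N^{-4}\) by \cite[Theorem~1.4]{GHLZ}. We do not revisit the asymptotic expansions of \cite{GHLZ}, its pointwise gradient results, or its eigenvalue theorem.

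The closest earlier argument is \cite[Section~3]{GHL}. The pullback to a fixed triangle, the polynomial \((1-x^2)/4\), and an integration by parts equivalent to \eqref{eq:parts} all appear there, in preparation for the spectral representation. Proposition~\ref{prop:remainder} could also be deduced from that representation and its moment bounds. Bounding a torsion functional by a vector field of prescribed divergence is the classical complementary energy principle. What we add is that the two properties of \(G\) can be read directly from one variational formula, and that they already imply both theorems.

Section~\ref{sec:remainder} establishes Proposition~\ref{prop:remainder}. Theorem~\ref{thm:cell} is deduced from it in Section~\ref{sec:cell}, and Theorem~\ref{thm:polygon} in Section~\ref{sec:polygons}. The last two sections are independent of each other.

\section{A remainder estimate for the mixed cell}\label{sec:remainder}

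We work on a single triangle for all \(q\). Set
\[
D=\{(x,y):0<y<x<1\},\qquad
V=\{v\in H^1(D):v=0\text{ on }\{x=1\}\}.
\]
The map \((x,y)\mapsto(q(1-x),y)\) sends \(D\) onto \(\Omega_q\) and multiplies areas by \(q\). Writing \(w(q(1-x),y)=q^2v(x,y)\) in \eqref{eq:Tmixed}, we find
\begin{equation}\label{eq:J}
F(q)=qJ(q),\qquad
J(q):=\max_{v\in V}\int_D\bigl(2v-v_x^2-q^2v_y^2\bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:remainder}]
Let \(s=\sin\alpha\), \(c=\cos\alpha\), \(a=\tan\alpha\), and \(q=1/a\).

\medskip\noindent\textbf{Step 1: Monotonicity of \(G\).}
The formula
\[
v=\frac{1-x^2}{4}+a^2\varphi
\]
defines a bijection \(\varphi\mapsto v\) of \(V\), under which
\[
2v-v_x^2-q^2v_y^2
=\frac12-\frac{3x^2}{4}
+a^2\bigl(2\varphi+x\varphi_x-a^2\varphi_x^2-\varphi_y^2\bigr).
\]
Since \(\int_D(\frac12-\frac34x^2)=\frac14-\frac3{16}=\frac1{16}\), comparing \eqref{eq:J} with \eqref{eq:G-def} gives
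\begin{equation}\label{eq:G-max}
G(\alpha)=16\max_{\varphi\in V}
\int_D\bigl(2\varphi+x\varphi_x-a^2\varphi_x^2-\varphi_y^2\bigr).
\end{equation}
The angle enters only through the term \(-a^2\varphi_x^2\), and \(a\) increases with \(\alpha\). Hence \(G\) is nonincreasing.

\medskip\noindent\textbf{Step 2: The upper bound.}
The vector field
\[
X=\bigl(x+s^2(x-2y),\ c^2y\bigr)
\]
has divergence \(1+s^2+c^2=2\). It is horizontal on \(y=0\) and equals \(c^2(x,x)\) on \(y=x\), so it is tangent to these two sides of \(D\). Every \(\varphi\in V\) vanishes on the third side. Thus \(\int_D\operatorname{div}(\varphi X)=0\), that is,
\begin{equation}\label{eq:parts}
\int_D(2\varphi+x\varphi_x)
=\int_D\bigl(s^2(2y-x)\varphi_x-c^2y\varphi_y\bigr).
\end{equation}
Completing squares and using \(s^4/a^2=s^2c^2\), we have pointwise
\[
s^2(2y-x)\varphi_x-a^2\varphi_x^2\le\frac{s^2c^2}{4}(2y-x)^2,
\qquad
-c^2y\varphi_y-\varphi_y^2\le\frac{c^4}{4}y^2 .
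\]
Both \((2y-x)^2\) and \(y^2\) have integral \(\int_0^1\frac13x^3\,dx=\frac1{12}\) over \(D\). Therefore \eqref{eq:G-max} and \eqref{eq:parts} yield
\[
G(\alpha)\le16\cdot\frac{s^2c^2+c^4}{48}=\frac{c^2}{3}.\qedhere
\]
\end{proof}

\section{Monotonicity of the normalized cell rigidity}\label{sec:cell}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
Let \(p>q>0\), and write \(q=\cot\alpha\), \(p=\cot\beta\) with \(0<\beta<\alpha<\pi/2\). By Proposition~\ref{prop:remainder}, we have \(G(\beta)\ge G(\alpha)\) and \(G(\alpha)\le q^2/3\le pq/3\). Hence
\begin{equation}\label{eq:F-gap}
16\bigl(F(p)-F(q)\bigr)
\ge(p-q)\left(1-\frac{G(\alpha)}{pq}\right)
\ge\frac23(p-q).
\end{equation}
This proves that \(F\) is strictly increasing.

For the derivative formula, let \(v_q\) be the maximizer in \eqref{eq:J}, and put \(Y(q)=\int_D(v_q)_y^2\). The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
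\int_D\bigl((v_q)_x\psi_x+q^2(v_q)_y\psi_y\bigr)=\int_D\psi,
\qquad\psi\in V.
\end{equation}
For arbitrary \(p,q>0\), test the equations for \(v_p\) and \(v_q\) with \(e=v_p-v_q\) and subtract:
\[
\int_D(e_x^2+p^2e_y^2)=(q^2-p^2)\int_D(v_q)_ye_y .
\]
Thus \(\|e_y\|_{L^2(D)}\le p^{-2}|q^2-p^2|\,Y(q)^{1/2}\), so \(Y\) is continuous. Using each maximizer as a trial function for the other problem gives
\[
(q^2-p^2)Y(q)\le J(p)-J(q)\le(q^2-p^2)Y(p),
\]
and consequently \(J'(q)=-2qY(q)\). Taking \(\psi=v_q\) in \eqref{eq:EL} shows that \(J(q)=\int_D(v_q)_x^2+q^2Y(q)\). Since \(u_q(q(1-x),y)=q^2v_q(x,y)\), it follows that
\[
F'(q)=J(q)+qJ'(q)
=\int_D\bigl((v_q)_x^2-q^2(v_q)_y^2\bigr)
=\frac1{q^3}\int_{\Omega_q}\bigl((u_q)_x^2-(u_q)_y^2\bigr).
\]
Finally, \eqref{eq:F-gap} gives \(F'(q)\ge1/24\).
\end{proof}

\section{\texorpdfstring{Regular polygons and monotonicity of \(T^D(P_N)\)}{Regular polygons and monotonicity of TD(PN)}}\label{sec:polygons}

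\subsection{The cell relation}

We verify \eqref{eq:cell}. Let \(\alpha=\pi/N\) and \(q=\cot\alpha\), and let \(P\) be a regular \(N\)-gon with sides of length \(2\). Its axes of symmetry cut it into \(2N\) triangles congruent to \(\Omega_q\), each with its Dirichlet side on \(\partial P\). In particular, \(|P|=Nq\).

A trial function in \eqref{eq:TD} for \(P\) restricts on each triangle to a trial function in \eqref{eq:Tmixed}. Conversely, a trial function on one triangle extends by even reflections to an element of \(H^1_0(P)\), because the traces agree along every cut. Hence \(T^D(P)=2N\,T(\Omega_q)\). The ratio \(T^D(\Omega)/|\Omega|^2\) is invariant under dilations, so
\[
T^D(P_N)=\frac{\pi^2}{N^2q^2}\cdot2N\,T(\Omega_q)=2\pi\alpha\,F(q).
\]

\subsection{Comparison of consecutive polygons}

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
Let \(\alpha=\pi/N\) and \(\beta=\pi/(N+1)\). Keeping \(\alpha\) fixed, define
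\[
f(\theta)=\theta\cot\theta+G(\alpha)\,\theta\tan\theta,
\qquad 0<\theta\le\alpha .
\]
By \eqref{eq:cell}, \eqref{eq:G-def}, and the inequality \(G(\beta)\ge G(\alpha)\),
\begin{equation}\label{eq:freeze}
T^D(P_N)=\frac\pi8f(\alpha),
\qquad
T^D(P_{N+1})\ge\frac\pi8f(\beta).
\end{equation}
Now
\[
-f'(\theta)
=\frac{\theta-\sin\theta\cos\theta}{\sin^2\theta}
-\frac{G(\alpha)}{\cos^2\theta}\,(\theta+\sin\theta\cos\theta).
\]
Since \(\sin t\ge(t/\theta)\sin\theta\) for \(0\le t\le\theta\), the first term satisfies
\[
\frac{\theta-\sin\theta\cos\theta}{\sin^2\theta}
=2\int_0^\theta\frac{\sin^2t}{\sin^2\theta}\,dt
\ge2\int_0^\theta\frac{t^2}{\theta^2}\,dt=\frac{2\theta}{3}.
\]
In the second term, \(G(\alpha)/\cos^2\theta\le1/3\) by \eqref{eq:G-bound}, because \(\theta\le\alpha\). Therefore
\[
-f'(\theta)\ge\frac{2\theta}{3}-\frac{\theta+\sin\theta\cos\theta}{3}
=\frac{\theta-\sin\theta\cos\theta}{3}>0 .
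\]
Integrating over \([\beta,\alpha]\) and using \eqref{eq:freeze}, we obtain \eqref{eq:gap}.
\end{proof}

\section*{AI Assistance Statement}

This paper was written by an AI system. No step of the proofs relies on machine computation.

\end{document}
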